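\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{defn}{Definition}[section]
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{theo}[defn]{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{rk}[defn]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\A}{A}

\begin{document}
\title{A direct proof of the cone structure at infinity\\ of expanding gradient Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Chen and Deruelle: an expanding gradient Ricci soliton with finite asymptotic curvature ratio is asymptotic to a $C^{1,\alpha}$ cone. In fixed polar coordinates, the rescaled metrics form a path of finite length in $C^{1,\alpha}$, so that no compactness theorem is needed.
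\end{abstract}

\section{Introduction}

This note is about the shape of an expanding Ricci soliton seen from far away. Throughout, $(M^n,g)$ is a connected, complete, noncompact Riemannian manifold and $r_p$ is the distance to a point $p$.

\begin{defn}
A pointed metric space is an \textbf{asymptotic cone} of $(M^n,g)$ if $(M^n,t_k^{-2}g,p)$ converges to it in the pointed Gromov-Hausdorff sense for some $t_k\to+\infty$. The \textbf{metric cone} $(C(S),d_\infty,x_\infty)$ over a length space $(S,d_S)$ is $[0,+\infty)\times S$, with $\{0\}\times S$ collapsed to a point $x_\infty$ and with
\[
d_\infty((a,\theta),(b,\theta'))^2=a^2+b^2-2ab\cos\min\{d_S(\theta,\theta'),\pi\}.
\]
\end{defn}

As in \cite{CD11}, $S$ may have several components, one for each end of $M^n$; we set $d_S=+\infty$ between them.

When $\Ric\geq0$, asymptotic cones exist by Gromov's precompactness theorem, and Cheeger and Colding \cite{CC} showed that they are metric cones if the volume growth is Euclidean. Here the sign condition is replaced by two assumptions. The first is that $(M^n,g,\nabla f)$ is an \textbf{expanding gradient Ricci soliton}, meaning that the smooth function $f$ solves
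\begin{equation}\label{sol}
\Hess f=\Ric+\frac g2 .
\end{equation}
The second is the finiteness of the \textbf{asymptotic curvature ratio}
\[
\A(g):=\limsup_{r_p(x)\to+\infty}r_p(x)^2|\Rm|(x).
\]

We prove the following result of Chen and Deruelle \cite[theorem 1.2]{CD11}. They state it there along subsequences; the uniqueness of the cone, included below, is also due to them \cite{CD15}.

\begin{theo}[Cone structure at infinity]\label{main}
Suppose that $(M^n,g,\nabla f)$, $n\geq3$, is a complete expanding gradient Ricci soliton and that $\A(g)<+\infty$. Then there is a smooth closed manifold $S_\infty$ with a Riemannian metric $g_{S_\infty}$ such that, for every $p\in M^n$,
\[
(M^n,t^{-2}g,p)\longrightarrow(C(S_\infty),d_\infty,x_\infty)\quad\mbox{as }t\to+\infty
\]
in the pointed Gromov-Hausdorff sense. In addition, for every $\alpha\in(0,1)$:

1) On $C(S_\infty)\setminus\{x_\infty\}=(0,+\infty)\times S_\infty$, the metric $g_\infty=d\rho^2+\rho^2g_{S_\infty}$ is of class $C^{1,\alpha}$, it is compatible with $d_\infty$, and the convergence holds in $C^{1,\alpha}_{loc}$.

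2) If $g_{t^2/4}$ is the restriction of $g$ to the level $f^{-1}(t^2/4)$, then the manifolds $(f^{-1}(t^2/4),t^{-2}g_{t^2/4})$ converge to $(S_\infty,g_{S_\infty})$ in $C^{1,\alpha}$.

Lastly, the curvature and the volume of the link satisfy
\begin{eqnarray}
|K_{g_{S_\infty}}-1|&\leq&\A(g)\quad\mbox{in the Alexandrov sense},\label{alex}\\
\frac{\vol(S_\infty,g_{S_\infty})}{n}&=&\lim_{r\to+\infty}\frac{\vol B(q,r)}{r^n}\quad\mbox{for every }q\in M^n.\label{vol}
\end{eqnarray}
\end{theo}

The proof in \cite{CD11} is by compactness. It bounds the volume, the diameter and the injectivity radius of the levels of $f$, and deduces two-sided volume bounds for all balls of $M^n$ by Bishop-Gromov comparison. It then invokes Gromov's precompactness theorem, the Cheeger-Gromov-Taylor estimate and, twice, the $C^{1,\alpha}$ compactness theorem, which rests on harmonic coordinates and elliptic regularity.

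Direct constructions of the cone are known in two neighbouring situations. Under the stronger assumption $|\nabla^k\Rm|=O(r_p^{-2-k})$ for all $k$, integration along the gradient lines of $f$ gives a smooth cone: see Siepmann \cite{Sie}, Deruelle \cite{Der} and Conlon-Deruelle-Sun \cite{CDS}, and \cite{KW}, \cite{CL} for shrinking solitons. Under quadratic decay of the Ricci curvature alone, Chan and Hsiao \cite[proposition 6]{CH} obtain convergence to a cone in the Gromov-Hausdorff and $C^0_{loc}$ senses. Neither result yields parts 1) and 2) from $\A(g)<+\infty$.

We take from these works the idea of integrating along gradient lines, and we show that it proves the whole theorem. In polar coordinates built from $f$, the rescaled metrics become a family $G_t$ on a fixed manifold. The maximum principle gives only $|\nabla^k\Rm|=O(r_p^{-2})$, so each derivative of $\partial_tG_t$ costs a factor $t$:
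\[
\|\partial_tG_t\|_{C^0}=O(t^{-3}),\qquad\|\partial_tG_t\|_{C^1}=O(t^{-2}),\qquad\|\partial_tG_t\|_{C^2}=O(t^{-1}).
\]
The main observation is that this loss is affordable. By interpolation, $\|\partial_tG_t\|_{C^{1,\alpha}}=O(t^{\alpha-2})$, which is integrable exactly when $\alpha<1$. This one estimate replaces the volume bounds and all three compactness arguments.

\begin{rk}
The tools are classical. Lemma \ref{shi} is Shi's estimate \cite{Shi}, adapted to expanding solitons in \cite[section 2.2]{Der}; we include its short proof. The vector field $X$ of section \ref{levels} appears in \cite{Ber} and \cite{DS}. Bounding Christoffel symbols by integrating their variation goes back to Hamilton \cite{Ham95}. Comparison geometry enters only at the very end, to express (\ref{alex}) in the Alexandrov sense.
\end{rk}

\textbf{Organization}. Section \ref{levels} introduces the polar coordinates and shows that their dilations are almost homotheties of $g$. Theorem \ref{main} is deduced in section \ref{proof}.

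\section{Geometry along the level sets of $f$}\label{levels}

From now on, $(M^n,g,\nabla f)$ is as in theorem \ref{main} and $p\in M^n$ is fixed. We write $R$ for the scalar curvature and $\Delta_f:=\Delta+\nabla_{\nabla f}$. Constants $C$ may depend on the soliton and on the order of differentiation.

The trace and the divergence of (\ref{sol}) give $\Delta f=R+n/2$ and $\nabla R=-2\Ric(\nabla f)$. Hence $|\nabla f|^2+R-f$ has zero gradient. After adding a constant to $f$, we have
\begin{equation}\label{id}
|\nabla f|^2=f-R,\qquad\Delta_ff=f+\frac n2 .
\end{equation}
This normalization does not affect part 2) of the theorem, since it replaces the level $t^2/4$ by a level $s^2/4$ with $s/t\to1$.

\begin{lemma}[Growth of the potential]\label{growth}
The sublevels of $f$ are compact. Outside a compact set, $\rho:=2\sqrt f$ satisfies $\rho=r_p+O(1)$. In particular, $\limsup_{\rho\to+\infty}\rho^2|\Rm|=\A(g)$.
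\end{lemma}

\begin{proof}
Along a unit speed minimizing geodesic $\gamma$ issuing from $p$, (\ref{sol}) gives $|(f\circ\gamma)''(s)-1/2|\leq C(1+s)^{-2}$. Integrating twice, $f=r_p^2/4+O(1+r_p)$.
\end{proof}

\begin{lemma}[Derivatives of the curvature]\label{shi}
For every $k\geq0$, $|\nabla^k\Rm|=O(\rho^{-2})$.
\end{lemma}

\begin{proof}
Let $w_k:=|\nabla^k\Rm|^2$. Along any Ricci flow, one has the pointwise inequality \cite[section 13]{Ham82}
\[
\partial_\tau w_k\leq\Delta w_k-2w_{k+1}+C\sum_{i+j=k}\sqrt{w_iw_jw_k}.
\]
By (\ref{sol}), $(1+\tau)\phi_\tau^*g$ is a Ricci flow, where $\phi_\tau$ is generated by $-\nabla f/(1+\tau)$ and $\phi_0$ is the identity. For this flow, $\partial_\tau w_k=-(k+2)w_k-\langle\nabla f,\nabla w_k\rangle$ at $\tau=0$. Therefore
\begin{equation}\label{boch}
\Delta_fw_k\geq2w_{k+1}-(k+2)w_k-C\sum_{i+j=k}\sqrt{w_iw_jw_k}.
\end{equation}

We argue by induction on $k$, the case $k=0$ being lemma \ref{growth}. Let $k\geq1$, let $T$ be large, and consider the compact set $U:=\{T/2\leq f\leq2T\}$. No constant below depends on $T$. On $U$ we have $w_j\leq CT^{-2}$ for $j<k$, so (\ref{boch}) gives
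\[
\Delta_fw_{k-1}\geq2w_k-CT^{-2},\qquad\Delta_fw_k\geq2w_{k+1}-Cw_k-CT^{-2}.
\]
Let $\eta:=\psi(f/T)$, where $\psi\geq0$ is a fixed smooth function supported in $(1/2,2)$ with $\psi(1)=1$. By (\ref{id}), $|\nabla\eta|+|\Delta_f\eta|\leq C$. Since
\[
2|\langle\nabla(\eta^2),\nabla w_k\rangle|\leq8\eta|\nabla\eta|\sqrt{w_kw_{k+1}}\leq2\eta^2w_{k+1}+8|\nabla\eta|^2w_k,
\]
we get $\Delta_f(\eta^2w_k)\geq-\Lambda w_k-CT^{-2}$ for some constant $\Lambda\geq1$. Thus
\[
F:=\eta^2w_k+\Lambda w_{k-1}\quad\mbox{satisfies}\quad\Delta_fF\geq w_k-CT^{-2}\quad\mbox{on }U.
\]
Take a point where $F|_U$ is maximal. Either it lies on $\partial U$, where $\eta=0$, or $\Delta_fF\leq0$ there and so $w_k\leq CT^{-2}$ at that point. In both cases $\max_UF\leq CT^{-2}$. Hence $w_k\leq CT^{-2}$ on $\{f=T\}$.
\end{proof}

We now set up polar coordinates. Choose $\rho_0>0$ so large that $f(p)<\rho_0^2/4$ and $|R|\leq f/2$ on $\{\rho\geq\rho_0\}$. On this set $\nabla f\neq0$ by (\ref{id}), and we define
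\[
u:=\frac{f}{|\nabla f|^2}=\frac1{1-R/f},\qquad X:=2u\nabla f.
\]
Then $d\rho(X)=\rho$, $|X|^2=u\rho^2$, and $X$ is orthogonal to the levels of $f$. Let $S_\infty$ be the closed hypersurface $\{\rho=\rho_0\}$. Since $f$ is proper, the flow of $X/\rho$ identifies $\{\rho\geq\rho_0\}$ with $[\rho_0,+\infty)\times S_\infty$, in such a way that
\begin{equation}\label{polar}
X=\rho\,\partial_\rho,\qquad g=u\,d\rho^2+\rho^2h_\rho .
\end{equation}
Here $(h_t)_{t\geq\rho_0}$ is a family of metrics on $S_\infty$, and $(S_\infty,h_t)$ is isometric to the rescaled level $(f^{-1}(t^2/4),t^{-2}g_{t^2/4})$.

On an exact cone, the Lie derivative $\mathcal L_Xg$ would equal $2g$. The next lemma measures the defect.

\begin{lemma}[$X$ is almost homothetic]\label{homo}
The tensor $E:=\mathcal L_Xg-2g$ satisfies $|\nabla^kE|\leq C\rho^{-2}$ on $\{\rho\geq\rho_0\}$, for every $k\geq0$.
\end{lemma}

\begin{proof}
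By (\ref{sol}),
\[
E=4u\Ric+2(u-1)g+2(du\otimes df+df\otimes du).
\]
Write $O_\infty(\rho^m)$ for a tensor which is $O(\rho^m)$ together with each of its covariant derivatives. By lemma \ref{shi}, $\Ric$ and $R$ are $O_\infty(\rho^{-2})$. By (\ref{id}) and (\ref{sol}), $df=O_\infty(\rho)$. Differentiating $d(1/f)=-df/f^2$ repeatedly gives $1/f=O_\infty(\rho^{-2})$. So $R/f=O_\infty(\rho^{-4})$ and, by the chain rule, $u-1=O_\infty(\rho^{-4})$. Each term of $E$ is therefore $O_\infty(\rho^{-2})$.
\end{proof}

\section{Proof of theorem \ref{main}}\label{proof}

Let $\delta_t(\rho,\theta):=(t\rho,\theta)$ be the dilations of $(0,+\infty)\times S_\infty$. For $t\geq1$, the map $\delta_t$ embeds $\{\rho\geq\rho_0/t\}$ into $M^n$, and we set
\begin{equation}\label{Gt}
G_t:=\delta_t^*(t^{-2}g)=(u\circ\delta_t)\,d\rho^2+\rho^2h_{t\rho}.
\end{equation}
A dot denotes $\partial_t$. Since $\delta_t$ is the flow of $X$ at time $\log t$, we have $\dot G_t=t^{-3}\delta_t^*E$. Replacing $g$ by $t^{-2}g$ preserves the connection and multiplies the norm of a covariant $(k+2)$-tensor by $t^{k+2}$. So lemma \ref{homo} becomes
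\begin{equation}\label{key}
|\nabla^k\dot G_t|_{G_t}=t^{k-1}\,|\nabla^kE|_g\circ\delta_t\leq C\rho^{-2}\,t^{k-3},
\end{equation}
where the connection on the left is that of $G_t$. We use this for $k=0,1,2$.

\subsection{Gromov-Hausdorff convergence}

For $k=0$, (\ref{key}) gives $|\partial_t\log G_t(v,v)|\leq C\rho^{-2}t^{-3}$ for every tangent vector $v\neq0$. Hence $G_t$ converges locally uniformly to a continuous Riemannian metric $g_\infty$ on $(0,+\infty)\times S_\infty$. As $G_1=g$,
\begin{equation}\label{C0}
e^{-C/\rho^2}g_\infty\leq g\leq e^{C/\rho^2}g_\infty\quad\mbox{on }\{\rho\geq\rho_0\}.
\end{equation}
The restriction of $G_t$ to $\{1\}\times S_\infty$ is $h_t$, so $h_t$ converges uniformly to a metric $g_{S_\infty}$. Since $u\to1$ at infinity, letting $t\to+\infty$ in (\ref{Gt}) gives
\[
g_\infty=d\rho^2+\rho^2g_{S_\infty}.
\]
This metric is compatible with $d_\infty$: the cone distance is the infimum of the $g_\infty$-lengths of paths, passage through $x_\infty$ being allowed. As usual \cite[section 3.6]{BBI}, this is seen by unrolling a path $(\rho(s),\theta(s))$ in the Euclidean plane, with the arclength of $\theta$ as polar angle.

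Define $\Psi:M^n\to C(S_\infty)$ to be the identity on $\{\rho\geq\rho_0\}$ and to send all other points, including $p$, to $x_\infty$.

\begin{claim}\label{dist}
For every $\epsilon>0$ there is $D$ such that, for all $x,y\in M^n$,
\[
|d_\infty(\Psi(x),\Psi(y))-d_g(x,y)|\leq\epsilon\,d_g(x,y)+D.
\]
\end{claim}

\begin{proof}
By (\ref{C0}), there is $a>\rho_0$ such that the $g$-length and the $g_\infty$-length of a path in $\{\rho\geq a\}$ differ by a factor at most $1+\epsilon$. Each of $M^n$ and $C(S_\infty)$ is the disjoint union of $\{\rho>a\}$ and a compact core, and $\Psi$ maps core into core. Let $D$ bound the diameters of the two cores.

Take a path joining the two points in one of the spaces. If it avoids the core, it is also a path in the other space. If not, keep only its pieces before the first and after the last visit to the core. In the other space, these pieces (possibly trivial) lead from the two points to the core, and the remaining gap is at most $D$. So each of the two distances is at most $1+\epsilon$ times the other, plus $D$. This implies the claim.
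\end{proof}

Divide both distances by $t$. By claim \ref{dist}, the distortion of $\Psi$ on any ball of fixed radius about $p$ tends to $0$ as $t\to+\infty$. Moreover, the image of $\Psi$ is $\rho_0/t$-dense, and $\Psi$ changes the distance to the base point by $O(1/t)$, by lemma \ref{growth}. Now $\delta_{1/t}$ is an isometry from $(C(S_\infty),d_\infty/t)$ to $(C(S_\infty),d_\infty)$. Therefore the maps $\delta_{1/t}\circ\Psi$, which invert the embeddings $\delta_t$, realize the convergence
\[
(M^n,t^{-2}g,p)\longrightarrow(C(S_\infty),d_\infty,x_\infty).
\]
Any other base point $q$ gives the same limit, because $d_g(p,q)/t\to0$.

\subsection{$C^{1,\alpha}$ convergence}

Fix a closed coordinate ball $V$ in $(0,+\infty)\times S_\infty$ and let $t$ be large. Since $G_t\to g_\infty$ uniformly on $V$, the metrics $G_t$ are uniformly comparable to the Euclidean metric of $V$. So (\ref{key}) says that, componentwise,
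\[
\dot G=O(t^{-3}),\qquad\nabla\dot G=O(t^{-2}),\qquad\nabla^2\dot G=O(t^{-1}).
\]

\textbf{Step 1: coordinate derivatives.} The variation of the Christoffel symbols $\Gamma$ of $G_t$ is the tensor
\[
\dot\Gamma^l_{ij}=\tfrac12G^{lm}\big(\nabla_i\dot G_{jm}+\nabla_j\dot G_{im}-\nabla_m\dot G_{ij}\big).
\]
Hence $\dot\Gamma=O(t^{-2})$ and $\nabla\dot\Gamma=O(t^{-1})$. Integrating in $t$, $\Gamma=O(1)$. Write $\partial$ for coordinate derivatives and $*$ for bilinear expressions with constant coefficients. Then $\partial\dot\Gamma=\nabla\dot\Gamma+\Gamma*\dot\Gamma=O(t^{-1})$, and a second integration gives $\partial\Gamma=O(\log t)$. Consequently,
\begin{eqnarray*}
\partial\dot G&=&\nabla\dot G+\Gamma*\dot G\;=\;O(t^{-2}),\\
\partial^2\dot G&=&\nabla^2\dot G+\Gamma*\nabla\dot G+\Gamma*\partial\dot G+\partial\Gamma*\dot G\;=\;O(t^{-1}).
\end{eqnarray*}

\textbf{Step 2: interpolation.} For $x,y\in V$ and $\alpha\in(0,1)$, these two bounds give
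\[
|\partial\dot G_t(x)-\partial\dot G_t(y)|\leq C\min\{t^{-2},\,t^{-1}|x-y|\}\leq Ct^{\alpha-2}|x-y|^\alpha .
\]
Thus $\|\dot G_t\|_{C^{1,\alpha}(V)}\leq Ct^{\alpha-2}$, which is integrable at infinity. As $C^{1,\alpha}(V)$ is complete, $g_\infty$ belongs to it and
\[
\|G_t-g_\infty\|_{C^{1,\alpha}(V)}\leq\frac{C}{1-\alpha}\,t^{\alpha-1}.
\]
This proves 1). Restricting to $\{1\}\times S_\infty$, we get $h_t\to g_{S_\infty}$ in $C^{1,\alpha}$, which is 2).

\subsection{Volume and curvature of the link}

\textbf{Proof of (\ref{vol}).} By (\ref{polar}), since $u\to1$ and $h_\rho\to g_{S_\infty}$ uniformly,
\begin{eqnarray*}
\vol\{f\leq r^2/4\}&=&O(1)+\int_{\rho_0}^r\rho^{n-1}\int_{S_\infty}\sqrt u\,d\mu_{h_\rho}\,d\rho\\
&=&\Big(\frac{\vol(S_\infty,g_{S_\infty})}{n}+o(1)\Big)r^n.
\end{eqnarray*}
By lemma \ref{growth}, for $r$ large, $B(q,r)$ lies between the two sublevels $\{f\leq(r\pm C_q)^2/4\}$, where $C_q$ does not depend on $r$. This gives (\ref{vol}).

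\medskip

\textbf{Proof of (\ref{alex}).} By (\ref{sol}) and (\ref{id}), the second fundamental form of $\{\rho=t\}$ is the restriction of $\Hess f/|\nabla f|=t^{-1}(g+O(t^{-2}))$. For a plane $\sigma$ tangent to this level, the Gauss equation then reads $K_{h_t}(\sigma)=t^2K_g(\sigma)+1+O(t^{-2})$. Since $|K_g|\leq|\Rm|$, lemma \ref{growth} yields
\begin{equation}\label{gauss}
\limsup_{t\to+\infty}\,\max|K_{h_t}-1|\leq\A(g).
\end{equation}

To pass to the limit, we use the following textbook facts \cite[chapters 2 and 5]{CE}, \cite[II.1 and II.4]{BH}. Consider a closed connected Riemannian manifold with $\kappa_-\leq K\leq\kappa_+$, where $\kappa_+>0$, and with no nonconstant closed geodesic shorter than $\ell_0$. It has curvature $\geq\kappa_-$ in the Alexandrov sense (Toponogov). Its injectivity radius is at least $i_0:=\min\{\ell_0/2,\pi/\sqrt{\kappa_+}\}$ (Klingenberg), and its closed balls of radius less than $i_0/2$ are convex and $\mathrm{CAT}(\kappa_+)$. Finally, for compact length spaces, curvature $\geq\kappa$ and $\mathrm{CAT}(\kappa)$ are both preserved under Gromov-Hausdorff limits and under limits in $\kappa$ \cite[chapter 10]{BBI}, \cite[II.3.9--3.10]{BH}.

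On each component of $S_\infty$, the distances of $h_t$ converge uniformly to that of $g_{S_\infty}$. By (\ref{gauss}), it only remains to find an $\ell_0>0$ independent of $t$. The metrics $h_t$ converge in $C^1$, so in a fixed finite cover by coordinate balls their unit speed geodesics satisfy $|\gamma'|\geq1/C$ and $|\gamma''|\leq C$, in the Euclidean norm. A closed geodesic whose length $\ell$ is below a fixed threshold lies in one of these balls. There $\gamma'$ has mean value zero, so $1/C\leq|\gamma'(0)|\leq C\ell$, that is, $\ell\geq C^{-2}$. This proves (\ref{alex}) and completes the proof of theorem \ref{main}.
\hfill$\square$

\end{document}
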